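\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Dif}{{{}_\lambda\!\mathfrak{Dif}}}
\newcommand{\Difinfty}{{{}_\lambda\!\mathfrak{Dif}_\infty}}
\newcommand{\name}[1]{{\bf #1}}

\begin{document}

\title[The minimal model for differential algebras with weight]{A short proof of the minimal model theorem for differential algebras with weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Guo, Wang and Zhou determined the minimal model of the operad of differential algebras with weight, using a contracting homotopy built by recursion along an ordering of tree monomials. We give a short and self-contained proof that needs no ordering. On the complex of forests formed from the model, deleting a root is a locally nilpotent quasi-isomorphism in each arity greater than one, so the complex is acyclic there. Sorting forests by their first tree then computes the homology of the model, one arity at a time. The proof treats all weights at once and holds over any commutative ring.
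\end{abstract}

\subjclass[2020]{18M70, 18M65, 12H05, 12H10}

\keywords{bar construction, differential algebra, homotopy differential algebra, minimal model, operad}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main theorem of Chen, Guo, Wang and Zhou~\cite[Theorem~4.4]{CGWZ}, which identifies the minimal model of the operad of differential algebras with weight.

\subsection{Differential algebras with weight}\

Following Guo and Keigher~\cite{GK}, a \name{differential algebra of weight $\lambda$} is an associative algebra with a linear operator $d$ such that
\[
d(uv)=d(u)v+ud(v)+\lambda\, d(u)d(v)
\]
for all $u$ and $v$. Derivations have weight zero and difference operators have nonzero weight. The operad $\Dif$ of these algebras is quadratic when $\lambda=0$. Loday~\cite{Lod} resolved it in that case by Koszul duality and raised the problem of nonzero weight. The problem was solved in~\cite{CGWZ}, where an explicit dg operad $\Difinfty$ is shown to be the minimal model of $\Dif$ for every $\lambda$.

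\subsection{Minimal models for algebras with operators}\

The proof in~\cite{CGWZ} has two long parts. The identity $\partial^2=0$ is checked by expanding sums of trees. Exactness in positive degrees is then obtained by ordering the tree monomials, singling out an ``effective divisor'' in certain of them, and constructing a homotopy by recursion along the order.

Shorter ways to organize such an argument have been found for the related Rota-Baxter operads. Dotsenko observed that one can filter by a monomial order and invoke the resolutions of monomial operads of Dotsenko and Khoroshkin~\cite{DK}; this is recorded by Wang and Zhou~\cite{WZ}. More recently, Chen, Wang and Zhou~\cite{CWZ} used algebraic Morse theory. Both methods still need an order on tree monomials, the leading terms of the differential, and an analysis of how these terms sit inside a general tree.

In weight zero, Doubek and Lada~\cite[\S2]{DL} adjoin a derivation to a given resolution of an operad, using two nested spectral sequences. In invertible weight, $\Id+\lambda d$ is an algebra endomorphism, which relates the problem to the resolutions of diagrams of algebras by Markl~\cite{Mar} and Doubek~\cite{Dou}.

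\subsection{Our approach and layout of the paper}\

A nontrivial tree is a forest grafted onto a root. We therefore study the complex $B$ of forests, which is the bar construction of the free homotopy differential algebra on one generator. The proof rests on two observations.
\begin{enumerate}
\item Send a single tree whose root is a differential operator to the forest above that root, and send all other forests to zero. This is a surjective chain map $B\to B$, with acyclic kernel in arities greater than one. It also lowers the number of vertices, so $B$ is acyclic in those arities.
\item Sort the forests of arity $n$ by the arity of the first tree. By (1), all layers but the last two are acyclic. These two layers express the homology of $\Difinfty(n)$ through that of $\Difinfty(n-1)$.
\end{enumerate}
The weight plays no role in either step. We use no monomial order, Morse matching or spectral sequence. Nor do we assume a basis of $\Dif$, the case $\lambda=0$, or the Koszulness of the associative operad.

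Several ingredients are classical. The bar construction of an $A_\infty$-algebra is due to Stasheff~\cite{Sta}, and homotopy derivations are described by coderivations in~\cite{KS,DL}. The kernel in (1) is acyclic for the same reason as the twisted composite product of a cooperad with its cobar construction, and (2) is an elementary relative of the comparison lemma for twisted products; see~\cite[Chapters~2 and~6]{LV}. The sign-free form of the differential and the computation of $\rmH_0$ appear in~\cite{CGWZ} and are rederived below. To our knowledge, the root-deleting argument and the resulting proof are new.

In \S\ref{sec:forests}, we recall $\Difinfty$, rewrite its differential in terms of forests, and show that $\partial^2=0$ (Proposition~\ref{pp:square}). In \S\ref{sec:model}, we carry out the two steps above and deduce the theorem (Theorem~\ref{thm:main}).

\smallskip

\noindent
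{\bf Notations.} We fix a commutative ring $\bfk$ and an element $\lambda\in\bfk$; in~\cite{CGWZ}, $\bfk$ is a field of characteristic zero. Operads are nonsymmetric and unital. Differentials have degree $-1$, and tensor products of maps obey the Koszul sign rule.

\section{Homotopy differential algebras and the complex of forests}\label{sec:forests}

In this section, we first state the definitions. We then remove the signs by a suspension and reduce the formulas for the differential to two identities, on which the rest of the paper is based.

\subsection{The operad of homotopy differential algebras with weight}\

The operad $\Dif$ is generated by a binary operation $m$ and a unary operation $d$ of degree zero, modulo the ideal generated by
\begin{equation}\label{eq:rel}
m\circ_1m-m\circ_2m,\qquad d\circ_1m-m\circ_1d-m\circ_2d-\lambda\,(m\circ_1d)\circ_2d.
\end{equation}

\begin{defn}
Let $\Difinfty$ be the free graded operad on generators $m_n$ $(n\geqslant2)$ and $d_n$ $(n\geqslant1)$ of arity $n$, with $|m_n|=n-2$ and $|d_n|=n-1$. It carries the derivation $\partial$ of degree $-1$ given by
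\begin{align}
\partial m_n&=\sum_{j=2}^{n-1}\sum_{i=1}^{n-j+1}(-1)^{i+j(n-i)}m_{n-j+1}\circ_im_j,\label{eq:dm}\\
\partial d_n&=-\sum_{j=2}^{n}\sum_{i=1}^{n-j+1}(-1)^{i+j(n-i)}d_{n-j+1}\circ_im_j
-\sum(-1)^{\xi}\lambda^{q-1}\,m_p[d_{l_1},\dots,d_{l_q}]^{\circ}_{k_1,\dots,k_q}.\label{eq:dd}
\end{align}
The last sum is over $p\geqslant2$, $q\geqslant1$, $1\leqslant k_1<\dots<k_q\leqslant p$ and $l_1,\dots,l_q\geqslant1$ with $l_1+\dots+l_q+p-q=n$. Here $\xi=\sum_{s=1}^q(l_s-1)(p-k_s)$, and
\[
m_p[d_{l_1},\dots,d_{l_q}]^{\circ}_{k_1,\dots,k_q}
=\big(\cdots\big((m_p\circ_{k_1}d_{l_1})\circ_{k_2+l_1-1}d_{l_2}\big)\cdots\big)\circ_{k_q+l_1+\dots+l_{q-1}-q+1}d_{l_q}
\]
is the result of grafting $d_{l_s}$ onto the $k_s$-th input of $m_p$, from left to right.
\end{defn}

This is the cobar construction of the Koszul dual homotopy cooperad of~\cite{CGWZ}, written out in generators as in~\cite[Proposition~4.2]{CGWZ}. We do not assume that $\partial^2=0$.

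\begin{defn}[\cite{DCV}]\label{de:model}
A \name{minimal model} of an operad $\mathcal P$ is a dg operad $(\mathcal F(M),\partial)$, free as a graded operad on a collection $M$, with a surjective quasi-isomorphism onto $\mathcal P$, such that
\begin{enumerate}
\item $\partial M$ lies in the span of the trees with at least two vertices;
\item $M=\bigoplus_{k\geqslant1}M_{(k)}$ with $\partial M_{(k+1)}\subseteq\mathcal F(M_{(1)}\oplus\dots\oplus M_{(k)})$ for all $k\geqslant 1$.
\end{enumerate}
\end{defn}

\subsection{Removing the signs}\

Let $F(n)$ be the module $\Difinfty(n)$ with the shifted degree $\|f\|=|f|+1-n$. For $f\in F(p)$ and $g\in F(j)$, put
\[
f\bullet_ig=(-1)^{(p-1)|g|+(i-1)(j-1)}f\circ_ig.
\]
This is the usual operadic suspension, that is, the Hadamard product with the endomorphism operad of $\bfk$ placed in degree $1$. Thus $F$ is again a free graded operad, now with $\|m_n\|=-1$ and $\|d_n\|=0$, and the same map $\partial$ is a derivation of it.

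For $g=m_j$, the exponent in the definition of $\bullet_i$ is congruent modulo $2$ to $1+i+j(n-i)$, where $n=p+j-1$. For $g=d_j$, it is congruent to $(j-1)(p-i)$, where $p-i$ is the number of inputs of $f$ to the right of the $i$-th one. When $d_{l_s}$ is grafted in Eq.~\eqref{eq:dd}, this number is $p-k_s$, so these exponents add up to $\xi$. Hence, with the same ranges of summation, Eqs.~\eqref{eq:dm} and~\eqref{eq:dd} become
\begin{equation}\label{eq:nosign}
\begin{aligned}
\partial m_n&=-\sum m_{n-j+1}\bullet_im_j,\\
\partial d_n&=\sum d_{n-j+1}\bullet_im_j-\sum\lambda^{q-1}\,m_p[d_{l_1},\dots,d_{l_q}]^{\bullet}_{k_1,\dots,k_q}.
\end{aligned}
\end{equation}
From now on, compositions and Koszul signs refer to $\bullet$ and $\|\cdot\|$.

\subsection{The complex of forests}\

The module $F=\bigoplus_{n\geqslant1}F(n)$ has a basis of planar rooted trees with vertices labelled by generators. This basis includes the operadic unit $e$, the tree without vertices. Put
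\[
B=\bigoplus_{r\geqslant1}F^{\ot r}=F\oplus L,\qquad L=\bigoplus_{r\geqslant2}F^{\ot r},
\]
and let $\pi:B\to F$ be the projection. A tensor product of $r$ trees is called a \name{forest} of length $r$. Its arity is its total number of leaves, and $B(n)$ and $L(n)$ denote the parts of arity $n$.

Grafting a forest onto a new root defines maps $\mu,\nu:B\to F$ of degrees $-1$ and $0$:
\[
\mu(t_1\ot\cdots\ot t_r)=m_r(t_1,\dots,t_r),\qquad \nu(t_1\ot\cdots\ot t_r)=d_r(t_1,\dots,t_r),
\]
with the convention that $\mu=0$ on forests of length one. Every tree other than $e$ arises from a unique root and a unique forest. Therefore
\begin{equation}\label{eq:root}
F=\bfk e\oplus\mu(L)\oplus\nu(B),\qquad\text{and $\mu|_L$ and $\nu$ are injective.}
\end{equation}

Let $b=\partial\pi+\mu:B\to F$, and define $D,N:B\to B$ by
\[
D=\sum_{i,k\geqslant0}\Id^{\ot i}\ot b\ot\Id^{\ot k},\qquad
N=\sum_{q\geqslant1}\lambda^{q-1}\sum_{i_0,\dots,i_q\geqslant0}\Id^{\ot i_0}\ot\nu\ot\Id^{\ot i_1}\ot\cdots\ot\nu\ot\Id^{\ot i_q}.
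\]
Here $\Id=\Id_F$, and each $b$ or $\nu$ acts on a nonempty block of consecutive trees, the blocks being chosen in all possible ways. In words, $D$ either differentiates one tree or joins at least two adjacent trees by a root $m_r$. All these maps preserve the arity, and
\[
D|_F=\partial,\qquad \pi D=b,\qquad \pi N=\nu.
\]

\begin{lem}\label{lem:identities}
We have
\begin{equation}\label{eq:key}
\partial\mu=-\mu D,\qquad \partial\nu=\nu D-\mu N.
\end{equation}
\end{lem}

\begin{proof}
Let $c$ be a forest of length $r$, and apply the Leibniz rule to $m_r(c)$ and $d_r(c)$. The terms in which $\partial$ falls on a tree of $c$ give the parts of $-\mu Dc$ and $\nu Dc$ that come from the summand $\partial\pi$ of $b$. The other terms are $(\partial m_r)(c)$ and $(\partial d_r)(c)$. By Eq.~\eqref{eq:nosign}, they give the parts that come from the summand $\mu$ of $b$, together with $-\mu Nc$ in the second case. The restrictions $j\leqslant n-1$ in Eq.~\eqref{eq:dm} and $p\geqslant2$ in Eq.~\eqref{eq:dd} match the convention $\mu|_F=0$. By the same convention, both sides of the first identity vanish when $r=1$.
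\end{proof}

\begin{prop}\label{pp:square}
We have $\partial^2=0$ and $D^2=0$.
\end{prop}

\begin{proof}
By Eq.~\eqref{eq:key}, $bD=\partial b+\mu D=\partial^2\pi$ and $bN=\partial\nu+\mu N=\nu D$. Let $\Delta:B\to B\ot B$ be the sum of all ways of cutting a forest into two nonempty forests. Its kernel is $F$. Writing $1=\Id_B$, the definitions give
\[
\Delta D=(D\ot1+1\ot D)\Delta,\qquad \Delta N=(N\ot1+1\ot N+\lambda\,N\ot N)\Delta.
\]
Since $D$ is an odd coderivation, $D^2$ is a coderivation, and it is determined by $\pi D^2=\partial^2\pi$. So
\begin{equation}\label{eq:Dsquare}
D^2=\sum_{i,k\geqslant0}\Id^{\ot i}\ot\partial^2\ot\Id^{\ot k},
\end{equation}
with $\partial^2$ acting on one tree at a time. The commutator $E=DN-ND$ satisfies
\[
\pi E=bN-\nu D=0,\qquad \Delta E=\big(E\ot1+1\ot E+\lambda\,E\ot N+\lambda\,N\ot E\big)\Delta.
\]
If $E$ kills all forests shorter than $c$, then $Ec\in\ker\Delta=F$, whence $Ec=\pi Ec=0$. By induction, $E=0$. Applying Eq.~\eqref{eq:key} twice now gives
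\[
\partial^2\mu=\mu D^2,\qquad \partial^2\nu=\nu D^2+\mu E=\nu D^2.
\]
We have $\partial e=0$. Any other tree is $\mu(c)$ or $\nu(c)$, where the trees of $c$ have fewer vertices. By induction on the number of vertices and Eq.~\eqref{eq:Dsquare}, $D^2c=0$, so $\partial^2$ kills the tree. Thus $\partial^2=0$, and $D^2=0$ by Eq.~\eqref{eq:Dsquare}.
\end{proof}

\section{The minimal model of the operad of differential algebras}\label{sec:model}

We can now state and prove the theorem of Chen, Guo, Wang and Zhou.

\begin{thm}\label{thm:main}
For every $\lambda\in\bfk$, the dg operad $\Difinfty$ is a minimal model of $\Dif$, by the morphism $\pr:\Difinfty\to\Dif$ that sends $m_2$ to $m$, $d_1$ to $d$, and the other generators to zero.
\end{thm}

The two lemmas below are the two steps described in the introduction.

\subsection{Deleting the root}\

\begin{lem}\label{lem:acyclic}
The complex $(B(n),D)$ is acyclic for every $n\geqslant2$.
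\end{lem}

\begin{proof}
Let $K=L(n)\oplus\mu(L(n))$. By Eq.~\eqref{eq:root}, $B(n)=K\oplus\nu(B(n))$. For $c\in L$ we have
\[
Dc\in\mu(c)+L,\qquad D\mu(c)=-\mu(Dc)\in\mu(L),
\]
so $K$ is a subcomplex. It is acyclic. Indeed, if $z=c+\mu(c')$ is a cycle with $c,c'\in L(n)$, then $w=z-Dc'$ is a cycle lying in $L$. Hence $\mu(w)=\pi Dw=0$, so $w=0$ and $z=Dc'$.

Define $\rho:B(n)\to B(n)$ by
\[
\rho(K)=0,\qquad \rho(\nu(c))=c.
\]
By Eq.~\eqref{eq:key}, $D\nu(c)\equiv\nu(Dc)$ modulo $K$, so $\rho$ is a chain map. It is surjective with acyclic kernel $K$, so it is bijective on homology. But $\rho$ sends each forest either to zero or to a forest with one vertex fewer. Every homology class is therefore killed by a power of $\rho$, and must be zero.
\end{proof}

\subsection{Splitting off the first tree}\

Note that $B(1)=F(1)=\Difinfty(1)=\bfk[d_1]$ is a free module in degree zero, with zero differential.

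\begin{lem}\label{lem:step}
For all $n\geqslant2$ and all $i$, we have
\[
\rmH_i(\Difinfty(n))\cong\rmH_i(\Difinfty(n-1))\ot\bfk[d_1].
\]
\end{lem}

\begin{proof}
Let $G_k\subseteq B(n)$ be spanned by the forests whose first tree has arity at least $k$. The terms of $D$ that join the first tree to its neighbours raise the arity of the first tree. The other terms preserve this arity, and they make up the tensor product differential on $F\ot B$. So
\[
B(n)=G_1\supseteq G_2\supseteq\dots\supseteq G_n=F(n)
\]
are subcomplexes, and $G_k/G_{k+1}\cong F(k)\ot B(n-k)$ as complexes for $k<n$.

For $k\leqslant n-2$ this quotient is acyclic, because $B(n-k)$ is acyclic by Lemma~\ref{lem:acyclic} and $F(k)$ is a bounded complex of free modules (its degrees lie between $1-k$ and $0$). As $G_1=B(n)$ is acyclic too, so is $G_{n-1}$. The connecting map of the exact sequence
\[
0\longrightarrow F(n)\longrightarrow G_{n-1}\longrightarrow F(n-1)\ot\bfk[d_1]\longrightarrow0
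\]
is thus an isomorphism $\rmH_{j+1}(F(n-1))\ot\bfk[d_1]\cong\rmH_j(F(n))$. Taking $j=i+1-n$ and returning to the original degrees gives the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\

By Proposition~\ref{pp:square}, $\Difinfty$ is a dg operad. Since $\Difinfty(1)$ lies in degree zero, Lemma~\ref{lem:step} and induction on $n$ show that the homology of every $\Difinfty(n)$ lies in degree zero.

The degree zero part of $\Difinfty$ is the free operad on $m_2$ and $d_1$. A tree of degree one has a single vertex labelled $m_3$ or $d_2$, and its other vertices have degree zero. So the boundaries of degree zero form the ideal generated by
\[
\partial m_3=-m_2\circ_1m_2+m_2\circ_2m_2,\qquad
\partial d_2=d_1\circ_1m_2-m_2\circ_1d_1-m_2\circ_2d_1-\lambda\,(m_2\circ_1d_1)\circ_2d_1.
\]
Up to sign, these are the relations~\eqref{eq:rel}. Hence $\pr$ is a surjective quasi-isomorphism of dg operads.

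Finally, every term in Eqs.~\eqref{eq:dm} and~\eqref{eq:dd} has at least two vertices. Let $M_{(k)}=\bfk m_{k+1}\oplus\bfk d_k$, the span of the generators of degree $k-1$. Then $\partial M_{(k+1)}$ has degree $k-1$. As no generator has negative degree, it involves only $M_{(1)},\dots,M_{(k)}$. Both conditions of Definition~\ref{de:model} hold, and the proof is complete. \qed

\begin{remark}
\begin{enumerate}
\item The connecting map in Lemma~\ref{lem:step} sends $[t]\ot d_1^{\,a}$ to $[m_2(t,d_1^{\,a})]$. So the operations $d^{a_1}(x_1)\cdots d^{a_n}(x_n)$, with $a_1,\dots,a_n\geqslant0$, form a basis of $\Dif(n)$. The known basis of free differential algebras~\cite{GK} is thus a consequence of the proof.
\item The map $N$ enters Lemmas~\ref{lem:acyclic} and~\ref{lem:step} only through the fact that $\partial\nu-\nu D$ takes values in $\mu(B)$. Both lemmas remain true if the last sum in Eq.~\eqref{eq:dd} is replaced by any combination of trees of the same arity and degree with roots among the $m_p$, provided that $\partial^2=0$ still holds. This explains why the cubic term of the weighted Leibniz rule causes no difficulty here.
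\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{CGWZ} J. Chen, L. Guo, K. Wang and G. Zhou, Koszul duality, minimal model and $L_\infty$-structure for differential algebras with weight, \emph{Adv. Math.} {\bf 437} (2024), 109438. Statement numbers refer to arXiv:2302.13216.

\bibitem{CWZ} J. Chen, K. Wang and G. Zhou, Deformations and homotopy theory of Rota-Baxter Lie algebras, arXiv:2608.17790.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, Quillen homology for operads via Gr\"obner bases, \emph{Doc. Math.} {\bf 18} (2013), 707--747.

\bibitem{Dou} M. Doubek, On resolutions of diagrams of algebras, arXiv:1107.1408.

\bibitem{DL} M. Doubek and T. Lada, Homotopy derivations, \emph{J. Homotopy Relat. Struct.} {\bf 11} (2016), 599--630.

\bibitem{DCV} G. C. Drummond-Cole and B. Vallette, The minimal model for the Batalin-Vilkovisky operad, \emph{Selecta Math. (N.S.)} {\bf 19} (2013), 1--47.

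\bibitem{GK} L. Guo and W. Keigher, On differential Rota-Baxter algebras, \emph{J. Pure Appl. Algebra} {\bf 212} (2008), 522--540.

\bibitem{KS} H. Kajiura and J. Stasheff, Homotopy algebras inspired by classical open-closed string field theory, \emph{Comm. Math. Phys.} {\bf 263} (2006), 553--581.

\bibitem{Lod} J.-L. Loday, On the operad of associative algebras with derivation, \emph{Georgian Math. J.} {\bf 17} (2010), 347--372.

\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic Operads}, Grundlehren Math. Wiss. {\bf 346}, Springer, 2012.

\bibitem{Mar} M. Markl, Homotopy diagrams of algebras, arXiv:math/0103052.

\bibitem{Sta} J. Stasheff, Homotopy associativity of $H$-spaces, II, \emph{Trans. Amer. Math. Soc.} {\bf 108} (1963), 293--312.

\bibitem{WZ} K. Wang and G. Zhou, The minimal model of Rota-Baxter operad with arbitrary weight, arXiv:2203.02960.

\end{thebibliography}

\end{document}
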